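\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cs}{\mathcal{CSD}}
\newcommand{\Index}{\operatorname{Index}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{THE SEIBERG-WITTEN INVARIANT OF A HOMOLOGY 3-SPHERE\\ AS A POINCAR\'E-HOPF INDEX}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Fix an oriented integral homology 3-sphere $Y$, a Riemannian metric $g$ on it, and the spinor bundle $W$. A monopole is a pair $(A,\psi)$, consisting of an imaginary valued 1-form and a section of $W$, which solves
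$$
\left\{\begin{array}{c}
\ast dA+\tau(\psi,\psi)+\mu=0\\
(D_g+f+A)\psi=0.
\end{array}\right.
$$
The real function $f$ and the co-closed form $\mu$ are perturbations. For admissible choices there are finitely many gauge classes of monopoles with $\psi\neq0$, and their signed count is an integer $\chi$. This integer depends on the choices. Following a suggestion of Kronheimer, one corrects it to
$$
\alpha=\chi-\Big(\Index D_X+\frac18\Sign(X)\Big),
$$
where $X$ is a compact spin 4-manifold bounded by $Y$ and $D_X$ is its Dirac operator with the Atiyah-Patodi-Singer boundary condition. We give a short proof of the following theorem of Chen \cite[Theorem A]{C}.

\medskip
\noindent{\bf Theorem A}\ {\it For every oriented homology 3-sphere $Y$ the following hold.
\begin{enumerate}
\item The number $\alpha$ is the same for all metrics and all admissible perturbations. The resulting topological invariant satisfies $\alpha(-Y)=-\alpha(Y)$.
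\item The reduction of $\alpha(Y)$ mod $2$ is the Rohlin invariant of $Y$.
\end{enumerate}}

Chen's proof joins two sets of choices by a generic path, and computes the jump of $\chi$ at each wall from a Kuranishi model and the asymptotics of its small eigenvalues. For the congruence he constructs transverse perturbations which respect the quaternionic symmetry. Lim \cite{L1} proved the invariance independently by a wall crossing analysis; see also \cite{MW} and the account in \cite{B}. He also identified $\alpha$ with Casson's invariant up to sign \cite{L2}. Mrowka, Ruberman and Saveliev \cite{MRS} treat homology $S^1\times S^3$'s, and hence $S^1\times Y$, using the blow-up of \cite{KM}. There the jump is the oriented boundary of a generic one-parameter moduli space, and the congruence again needs an equivariant perturbation.

The proof below uses no generic paths, no local model at a wall, no orientations of moduli spaces and no equivariant perturbations. One contraction mapping replaces the equations by the critical point equations of an $S^1$-invariant function on a finite dimensional space. To its gradient we add a positive multiple of the spinor near the origin. This makes the reducible non-degenerate for all parameters at once, so the Poincar\'e-Hopf index of the new vector field never jumps. The modification creates one circle of zeros for each negative eigenvalue of the reduced Dirac operator, and this accounts for $\Index D_X$. In the presence of the quaternionic symmetry the vector field is lifted from a double cover, so its index is even. This gives the congruence.

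The tools have the following sources. The exact reduction is the method of Amann and Zehnder \cite{AZ}. Finite dimensional approximation with the quaternionic symmetry entered Seiberg-Witten theory through Furuta \cite{F} and, in dimension 3, Manolescu \cite{M1,M2}. Manolescu's construction is the closest to ours. It takes the Conley index of an approximate flow, and is compared with the theory built from actual monopoles in \cite{LM}. The integer $e$ of Proposition 3.1 is a simple case of the $S^1$-equivariant degree of \cite{D,IMV,R}; we construct it directly. The definition of signs by spectral flow is due to Taubes \cite{T}, and the a priori bound is the usual one \cite{KM}. No result of \cite{C} is used. Its Theorem B, a gluing formula along a torus, is a separate statement which we do not treat.

Sections 1 and 2 contain the definitions. In Section 3 we deduce Theorem A from three propositions, whose proofs occupy Sections 4, 5 and 6.

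\section{The equations and their perturbations}

We keep the conventions of \cite{C}. The volume form acts on $W$ as the identity, inner products are real, and $\|\cdot\|$ is the $L^2$ norm. The symmetric bilinear map $\tau$ takes values in imaginary 1-forms and is determined by $\langle a\psi,\phi\rangle=2\langle a,\tau(\psi,\phi)\rangle$. Pointwise, $|\tau(\psi,\psi)|=\frac12|\psi|^2$, and where $\psi\neq0$ the equation $\tau(\psi,\phi)=0$ means $\phi\in i\R\psi$.

A {\it perturbation} is a pair $(p,u)$. Its first entry is a smooth triple $p=(g,f,b)$ consisting of a metric, a real function and an imaginary 1-form. These triples form a convex set, which we give the $C^\infty$ topology. Put $D_p=D_g+f+b$ and $A=b+a$, and for $(a,\psi)\in L^2_1$ define
$$
\cs(a,\psi)=\frac12\langle \ast da,a\rangle+\frac12\langle(D_p+a)\psi,\psi\rangle+u(A,\psi).
$$
For $u=0$ the critical points are the monopoles of the Introduction, with $\mu=-\ast db$. Every co-closed $\mu$ arises in this way, and a gauge transformation makes $b$ co-closed.

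The second entry $u$ is a holonomy term, which we allow in order to cover both classes of perturbations in \cite{C}. Take finitely many embeddings $\gamma_\lambda:S^1\times D^2\to Y$ and bump functions $\eta_\lambda$ on $D^2$. Let $i\omega_\lambda(z)$ be the integral of $A$ over $\gamma_\lambda(S^1\times\{z\})$, and set
$$
P_\lambda=\int_{D^2}\eta_\lambda\cos\omega_\lambda,\qquad
Q_\lambda=\int_{S^1\times D^2}\eta_\lambda\,|\psi|^2\circ\gamma_\lambda .
$$
Then $u$ is a smooth function of the $P_\lambda$ and $Q_\lambda$ which has bounded first derivatives and vanishes when all the $Q_\lambda$ are small. We need only the following properties.
\begin{itemize}
\item $u$ is gauge invariant and vanishes when $\|\psi\|$ is small.
\item Its $L^2$ gradient has the form $(\mu_u,f_u\psi)$, where the form $\mu_u$ and the real function $f_u$ are bounded in $L^\infty$ independently of $(A,\psi)$.
\item Its gradient is a $C^1$ map from $L^4$ to $L^2$.
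\end{itemize}
Indeed, the gradient of $Q_\lambda$ is $\psi$ times a fixed smooth function, and that of $P_\lambda$ is $\sin\omega_\lambda$ times a fixed smooth form. The map $A\mapsto\omega_\lambda$ is bounded and linear on $L^4$, and $\omega\mapsto\sin\omega$ is $C^1$ from $L^4$ to $L^2$.

Since $H^1(Y;{\bf Z})=0$, every gauge transformation is $e^k$ for an imaginary function $k$. It sends $(a,\psi)$ to $(a-dk,e^k\psi)$. The only reducible critical point, up to gauge, is $\theta=(0,0)$.

\begin{Definition}
A perturbation is admissible if $D_p$ is invertible and every irreducible critical point is non-degenerate, that is, the kernel of the Hessian of $\cs$ there consists of the vectors $(-dk,k\psi)$.
\end{Definition}

The next proposition, proved in Section 6, is the standard fact which ensures that $\chi$ can be defined. It is our only use of infinite dimensional transversality.

\begin{Proposition}
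The triples $p$ for which $(p,0)$ is admissible are dense.
\end{Proposition}

We impose the Coulomb gauge by a Lagrange multiplier. Let $h$ be an imaginary function and $\pi_0h$ its mean value. For $x=(a,h,\psi)\in L^2_1$ put
$$
{\cal F}(x)=\cs(a,\psi)-\langle a,dh\rangle+\frac12\|\pi_0h\|^2 .
$$
This function is invariant under the action of $S^1$ on $\psi$. Its gradient $F:L^2_1\to L^2$ is
$$
F(x)=L_px+C(x),\qquad L_p=S\oplus D_p,\qquad C(x)=(\tau(\psi,\psi)+\mu_u,\;0,\;a\psi+f_u\psi),
$$
where $S(a,h)=(\ast da-dh,\,-d^\ast a+\pi_0h)$. The operator $S$ is self-adjoint, and invertible because $b_1(Y)=0$. The map $C$ is $C^1$ from $L^4$ to $L^2$, with $C(0)=0$ and $C'(0)=0$.

\begin{Lemma}
\begin{enumerate}
\item The zeros of $F$ are the points $(a,0,\psi)$ such that $d^\ast a=0$ and $(a,\psi)$ is critical for $\cs$. Hence their $S^1$-orbits correspond bijectively to the gauge classes of critical points. The only zero with $\psi=0$ is $x=0$.
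\item Given $p_0$ and $u$, the zeros are bounded in $L^2_1$ uniformly over the perturbations $(p,tu)$ with $p$ near $p_0$ and $0\le t\le1$.
\end{enumerate}
\end{Lemma}

\pf At a zero, the gradient of $\cs$ is $(dh,0)$ and $d^\ast a=\pi_0h$. By gauge invariance that gradient is orthogonal to $(-dh,h\psi)$, so $dh=0$. Integrating the second equation gives $\pi_0h=0$. Thus $h=0$ and $d^\ast a=0$, and part 1 follows.

For part 2 we may absorb $t$ in $u$. The Weitzenb\"ock formula
$$
\|(D_g+A)\psi\|^2=\|\nabla_A\psi\|^2+\frac14\int_Y{\rm Scal}\,|\psi|^2-2\langle\ast dA,\tau(\psi,\psi)\rangle
$$
holds on $L^2_1$ by density. At a zero, $(D_g+A)\psi=-(f+f_u)\psi$ and $\ast dA=-\tau(\psi,\psi)-\mu-\mu_u$. Substituting gives $\|\psi\|_{L^4}^4\le{\rm const}\cdot\|\psi\|^2$, which bounds $\psi$ in $L^4$. Then $S(a,0)$ is bounded in $L^2$, so $a$ is bounded in $L^2_1\subset L^4$. Finally $D_g\psi$ is bounded in $L^2$, so $\psi$ is bounded in $L^2_1$. \qed

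\section{The numbers $\chi$ and $\alpha$}

For a path of self-adjoint Fredholm operators, $SF(T_0,T_1)$ denotes the net number of eigenvalues passing from $(-\infty,0)$ to $[0,\infty)$. Thus {\it zero counts as positive}. Spectral flow is additive and homotopy invariant, and it vanishes on a path of constant nullity. Our operators will vary either by relatively compact terms or with the triple $p$. Both range over convex sets, so the path need not be named. We write $SF_\C$ when eigenvalues are counted over $\C$.

Let $\beta=(a,\psi)$ be a critical point and $H$ the Hessian of $\cs$ at $\beta$. For $0\le s\le1$ put
$$
G_sk=(-dk,\,sk\psi),\qquad
K_s=\begin{pmatrix}H&G_s\\G_s^\ast&0\end{pmatrix},\qquad {\cal K}_\beta=K_1 .
$$
For an admissible perturbation, ${\cal K}_\theta=L_p-\pi_0$ has a one dimensional kernel, the constant functions.

\begin{Definition}
For an admissible perturbation, $\chi$ is the sum of
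$\sign\beta=(-1)^{SF({\cal K}_\theta,{\cal K}_\beta)}$
over the gauge classes of irreducible critical points.
\end{Definition}

\noindent{\bf Remark:} This is the sign of \cite[Section 1.2]{C}. There one moves slightly away from $\theta$, so that the zero eigenvalue of ${\cal K}_\theta$ becomes nonzero, and multiplies $(-1)^{SF}$ by the sign of that eigenvalue. This is the same as counting it as positive.

\begin{Lemma}
Let $x=(a,0,\psi)$ be a zero of $F$ with $\psi\ne0$. Then $\beta=(a,\psi)$ is non-degenerate if and only if $\Ker F'(x)=\R\,(0,0,i\psi)$. For an admissible perturbation,
$$
\sign\beta=-(-1)^{SF(L_p,F'(x))}.
$$
\end{Lemma}

\pf Note that $F'(x)=K_0+\pi_0$, and that the image of $H$ is orthogonal to that of $G_1$ by gauge invariance. Note also that
\begin{equation}
\langle G_sk,G_1k\rangle=\|dk\|^2+s\|k\psi\|^2 .
\end{equation}
Suppose that $\beta$ is non-degenerate and that $Hz+G_sk=0$, $G_s^\ast z=0$. Pairing the first equation with $G_1k$ shows that (1) vanishes. So $k$ is constant, $k=0$ if $s>0$, and in all cases $G_sk=0$. Hence $Hz=0$ and $z=G_1k'$. By the second equation, (1) vanishes for $k'$ as well.

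It follows that $K_s$ is invertible for $s>0$, and that $\Ker K_0$ is spanned by the constant function $i$ and the spinor $i\psi$. So $\Ker F'(x)$ is spanned by $i\psi$. Conversely, any element of $\Ker H$ can be changed by some $G_1k$ so that its 1-form is co-closed, and it then lies in $\Ker F'(x)$. This proves the first assertion.

In the above basis of $\Ker K_0$, the quadratic form of $dK_s/ds$ has the matrix
$$
\|\psi\|^2\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
So for small $s>0$ the double eigenvalue $0$ splits into one positive and one negative eigenvalue, and $SF({\cal K}_\beta,K_0)=1$. Adding $\pi_0$ to $K_0$ or to ${\cal K}_\theta$ only moves a zero eigenvalue upwards, which contributes nothing. Therefore $SF(L_p,F'(x))=SF({\cal K}_\theta,{\cal K}_\beta)+1$. \qed

Suppose that $D_p$ is invertible. Give $X$ a metric which is a product near $Y$, and let $D_X$ be its chiral Dirac operator, modified in order zero so that it equals $c(dt)(\partial_t+D_p)$ near $Y$. Let $w(p)=\Index D_X+\frac18\Sign(X)$, where the index is complex and is taken with the APS boundary condition. We quote the following from linear index theory.

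\begin{Lemma}[\cite{APS}]
\begin{enumerate}
\item $w(p)$ does not depend on $X$ or on the extension of $D_p$. It changes sign when $Y$ is replaced by $-Y$ and $D_p$ by $-D_p$.
\item $w(p')-w(p)=SF_\C(D_p,D_{p'})$.
\item If $b=0$, then $w(p)$ reduces mod $2$ to the Rohlin invariant $\frac18\Sign(X)$.
\end{enumerate}
\end{Lemma}

Part 1 comes from the additivity of index and signature under gluing, the formula $\Index D=-\frac18\Sign$ for closed spin 4-manifolds, and the fact that $D_{-X}$ is the adjoint of $D_X$. Part 2 says that the index of $\partial_t+D_{p(t)}$ on a cylinder is the spectral flow; see also \cite{RS}. Part 3 holds because $D_X$ can then be taken quaternion linear.

\begin{Definition}
For an admissible perturbation, $\alpha(p,u)=\chi-w(p)$.
\end{Definition}

\section{Invariance of $\alpha$}

Let $V=V_0\oplus V_1$, where $V_0$ is a Euclidean space and $V_1$ a Hermitian space, both of finite dimension. The circle acts by scalars on $V_1$ and trivially on $V_0$. Let $B$ be a compact invariant neighborhood of $0$, and $\Phi$ an invariant $C^2$ function on $B$. By invariance, the Hessian of $\Phi$ at $0$ has the form $S_\Phi\oplus D_\Phi$ with $D_\Phi$ Hermitian.

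We call $\Phi$ {\it allowable} if it has no critical point on $\partial B$, its only critical point in $V_0$ is $0$, and $S_\Phi$ is invertible. No condition is placed on $D_\Phi$. Let $\epsilon=\sign\det S_\Phi$, and let $m$ be the number of negative eigenvalues of $D_\Phi$ over $\C$. For a critical orbit $O$, let $\nu(O)$ be the number of negative eigenvalues of the real Hessian at a point of $O$. Thus $(-1)^{\nu(0)}=\epsilon$. If $V_1$ has a quaternionic structure $J$, we put $\sigma(v_0,v_1)=(-v_0,Jv_1)$.

The following proposition contains all of the topology. It is proved in Section 4.

\begin{Proposition}
There is an integer $e(\Phi)$, defined for all allowable $\Phi$, with these properties.
\begin{enumerate}
\item It is constant along $C^2$-continuous paths of allowable functions.
\item If $D_\Phi$ is invertible and the Hessian has nullity one along every critical orbit $O\ne\{0\}$, then these orbits are finite in number and
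$$
e(\Phi)=\sum_{O\neq\{0\}}(-1)^{\nu(O)}-\epsilon m .
$$
\item If $B$ and $\Phi$ are $\sigma$-invariant, then $e(\Phi)$ and $m$ are even.
\end{enumerate}
\end{Proposition}

The next one contains the remaining analysis. It is proved in Section 5.

\begin{Proposition}
Fix any $p_0$ and $u$. There are a convex open neighborhood $N$ of $p_0$, a pair $(V,B)$, and allowable functions $\Phi_{p,t}$ on $B$ depending $C^2$-continuously on $(p,t)\in N\times[0,1]$, with these properties.
\begin{enumerate}
\item The critical orbits $O$ of $\Phi_{p,t}$ correspond bijectively to the orbits of zeros $x$ of $F$ for the perturbation $(p,tu)$, with $0$ corresponding to $0$. The Hessian along $O$ has the same nullity as $F'(x)$, and
$$
SF(L_p,F'(x))=\nu(0)-\nu(O).
$$
\item The number $m=m(p)$ is independent of $t$, and $SF_\C(D_p,D_{p'})=m(p)-m(p')$.
\item If $p_0=(g,f,0)$ and $u=0$, then $V_1$ is quaternionic, and $B$ and $\Phi_{p_0,t}$ are $\sigma$-invariant.
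\end{enumerate}
\end{Proposition}

\noindent{\bf The Proof of Theorem A:}

Fix $p_0$ and $u$, and apply Proposition 3.2. The numbers $\epsilon$ and $e=e(\Phi_{p,t})$ are constant on $N\times[0,1]$. By Lemma 2.3(2) and Proposition 3.2(2), $m(p)+w(p)$ is the same for all $p\in N$ with $D_p$ invertible. If $(p,tu)$ is admissible, then Lemma 2.2 and Propositions 3.2(1) and 3.1(2) give
$$
\chi=-\epsilon\sum_{O\ne\{0\}}(-1)^{\nu(O)}=-\epsilon e-m(p).
$$
Consequently
\begin{equation}
\alpha(p,tu)=-\epsilon e-\big(m(p)+w(p)\big),
\end{equation}
and this is the same number for all admissible $(p,tu)$ with $p\in N$.

Take $u=0$ first. By Proposition 1.2, each such neighborhood $N$ contains admissible triples, and so does each nonempty intersection of two of them. Since the space of triples is connected, $\alpha(p,0)$ is independent of the admissible $p$. If $(p_0,u)$ is admissible, then (2) gives $\alpha(p_0,u)=\alpha(p,0)$ for an admissible $p$ near $p_0$. So $\alpha$ is independent of all choices. It is then invariant under orientation preserving diffeomorphisms, and in dimension 3 this is topological invariance.

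To pass to $-Y$, reverse the sign of Clifford multiplication and use the perturbation $((g,-f,b),0)$. Then $D_p$ and $\cs$ change sign, and the critical points are unchanged. Each ${\cal K}_\beta$ is replaced by $-{\cal K}_\beta$, up to conjugation by $k\mapsto-k$. As ${\cal K}_\theta$ has nullity one,
$$
SF(-{\cal K}_\theta,-{\cal K}_\beta)=-SF({\cal K}_\theta,{\cal K}_\beta)-1 .
$$
So $\chi$ changes sign. So does $w$, by Lemma 2.3(1), and $\alpha(-Y)=-\alpha(Y)$.

Finally take $u=0$ and $p_0=(g,c,0)$, where $g$ is any metric and $c$ is a constant such that $D_g+c$ is invertible. The triple $p_0$ need not be admissible, but the right side of (2) may still be evaluated at $p_0$. By Propositions 3.2(3) and 3.1(3), both $e$ and $m(p_0)$ are even. Hence $\alpha(Y)\equiv w(p_0)\pmod 2$, which is the Rohlin invariant by Lemma 2.3(3). \qed

\section{Counting critical circles}

Recall the Poincar\'e-Hopf index of a continuous vector field with compact zero set on a manifold without boundary. One perturbs the field on a compact set to make its zeros non-degenerate, and adds the signs of the determinants of the linearizations. No orientation is needed. The index is additive over disjoint open sets containing the zeros. It is unchanged by homotopies whose zeros remain in a compact set.

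\medskip
\noindent{\bf The Proof of Proposition 3.1:}

Choose a smooth invariant function $\kappa$ on $V$ which vanishes on $\partial B$ and satisfies $D_\Phi+\kappa(0)>0$. Put
$$
\xi(v)=\nabla\Phi(v)+\kappa(v)\,(0,v_1),\qquad v=(v_0,v_1).
$$
The field $\xi$ is equivariant and orthogonal to the orbits. It therefore descends to the manifold $M=({\rm int}\,B\setminus V_0)/S^1$, and the zeros downstairs are the orbits of zeros upstairs.

On $\partial B$ and on $V_0$ the field $\xi$ agrees with $\nabla\Phi$, so its only zero there is $0$. This zero is isolated, since the derivative $S_\Phi\oplus(D_\Phi+\kappa(0))$ is invertible. Hence the zero set in $M$ is compact. We define $e(\Phi)$ to be the index of $\xi$ on $M$.

1. Along a compact path of pairs $(\Phi,\kappa)$ the zero at $0$ is uniformly isolated, so the zeros in $M$ stay in a compact set and the index is constant. The permitted $\kappa$ form a convex set, so $e(\Phi)$ does not depend on $\kappa$. One $\kappa$ serves for a whole compact path of functions, and part 1 follows.

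2. The critical orbits are isolated in a compact set, hence finite in number. Let $Q$ be the quadratic Taylor polynomial of $\Phi$ at $0$, which is non-degenerate. Choose a round ball $B'\subset{\rm int}\,B$ about $0$, of radius $r$, so small that $0$ is the only critical point in $B'$ of each function $(1-s)\Phi+sQ$, $0\le s\le 1$. Taking $\kappa$ supported in $B'$ and using part 1, we get
$$
e(\Phi)=\sum_{O\ne\{0\}}(-1)^{\nu(O)}+e(\Phi|_{B'}),\qquad e(\Phi|_{B'})=e(Q|_{B'}).
$$
To compute the last term we may, by part 1 again, perturb $D_\Phi$ slightly so that its eigenvalues are simple. Take $\kappa=c(1-|v|^2/r^2)$ with $c$ large. Then
$$
\xi=(S_\Phi v_0,\;(D_\Phi+\kappa)v_1).
$$
At a zero in $M$ we have $v_0=0$, and $v_1$ is an eigenvector of $D_\Phi$ with eigenvalue $-\kappa(v)$. Along a ray, $\kappa$ decreases strictly from $c$ to $0$. So there is exactly one orbit of zeros for each of the $m$ negative eigenvalues.

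Normal to such an orbit the linearization has three diagonal blocks. On $V_0$ it is $S_\Phi$. On $\R v_1$ it is the negative number $-2c|v|^2/r^2$. On the complex orthogonal complement of $v_1$ in $V_1$ it is $D_\Phi+\kappa(v)$, which is invertible and complex linear, and so has positive real determinant. Each orbit thus has index $-\epsilon$, and $e(Q|_{B'})=-\epsilon m$.

3. The operator $D_\Phi$ commutes with $J$, so $m$ is even. By averaging we may take $\kappa$ to be $\sigma$-invariant. The map $\sigma$ induces an involution of $M$, which is free because $Jv_1$ is never a complex multiple of $v_1\ne0$. Our field is therefore lifted from the manifold $M/\sigma$. Make its zeros non-degenerate on $M/\sigma$ and lift the result. Every zero has two preimages with the same sign, so $e(\Phi)$ is even. \qed

\section{The finite dimensional reduction}

\noindent{\bf The Proof of Proposition 3.2:}

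Write $q=(p,t)$, and write ${\cal F}_q$, $F_q$, $C_q$ for the objects of Section 1 belonging to $(p,tu)$. Identify the bundles of forms and spinors for the various metrics by the usual isometries \cite{BG}, multiplied by the square root of the ratio of the volume forms. The space $L^2$ and its inner product are then independent of $p$. The operator $L_p:L^2_1\to L^2$ is norm continuous in $p$, while $C_q(x)$ and $C_q'(x):L^4\to L^2$ are continuous in $q$ and $x\in L^4$ jointly.

Let $L=L_{p_0}$, and give $L^2_1$ the norm $\|x\|_1^2=\|Lx\|^2+\|x\|^2$. By Lemma 1.3(2) there is an $R$ such that all zeros of $F_q$ satisfy $\|x\|_1<R$ when $p$ is near $p_0$. Let $V$ be the span of the eigenvectors of $L$ with eigenvalues in $[-\Lambda,\Lambda]$, where $\Lambda\ge1$. It splits as $V_0\oplus V_1$ into forms and spinors. The projection $\Pi$ onto $V$ is orthogonal for both norms, and $\|y\|_1\le2\|Ly\|$ on $V^\perp$.

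We claim that $\Lambda$ and $N$ can be chosen so that
\begin{equation}
\|(1-\Pi)(F_q'(x)-L)\|_{L^2_1\to L^2}<\frac18
\qquad\mbox{for }\|x\|_1\le2R,\ q\in N\times[0,1].
\end{equation}
The inclusion $L^2_1\to L^4$ is compact, so the ball $\|x\|_1\le2R$ is compact in $L^4$. For $p=p_0$, the operators $F_q'(x)-L=C_q'(x)$ therefore form a compact set of compact operators $L^2_1\to L^2$. Since $1-\Pi\to0$ strongly as $\Lambda\to\infty$, the inequality holds at $p_0$ for large $\Lambda$. By continuity and the same compactness it persists for $p$ near $p_0$.

Let $B=\{v\in V:\|v\|_1\le R\}$. For $v\in B$ and $y\in V^\perp$, the equation $(1-\Pi)F_q(v+y)=0$ says that $y$ is fixed by the map
$$
y\longmapsto-L^{-1}(1-\Pi)(F_q-L)(v+y).
$$
By (3) and $F_q(0)=0$, this map sends the ball $\|y\|_1\le R$ into the ball of radius $R/2$, with Lipschitz constant at most $\frac14$. So it has a unique fixed point $y_q(v)$. By uniqueness $y_q$ is $S^1$-equivariant and $y_q(0)=0$. By the implicit function theorem it is $C^1$ in $v$, and it and its derivative are continuous in $(q,v)$. Define
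$$
\Phi_q(v)={\cal F}_q(v+y_q(v)).
$$
Since $F_q(v+y_q(v))$ lies in $V$, it equals $\nabla\Phi_q(v)$. Hence $\Phi_q$ is a continuous family of invariant $C^2$ functions, and $\Pi$ maps the zeros of $F_q$ bijectively to the critical points of $\Phi_q$. None of these lies on $\partial B$. If $v\in V_0$, then $v+y_q(v)$ is fixed by $S^1$, so by Lemma 1.3(1) the only critical point in $V_0$ is $0$.

It remains to compare Hessians. Write $T=F_q'(x)$, with $\|x\|_1\le 2R$, in blocks for $V\oplus V^\perp$. The block $T_{22}$ is invertible by (3). Completing the square gives
$$
T=U^\ast(T^V\oplus T_{22})U,\qquad
T^V=T_{11}-T_{12}T_{22}^{-1}T_{21},\qquad
U=\begin{pmatrix}1&0\\T_{22}^{-1}T_{21}&1\end{pmatrix}.
$$
Differentiating $\nabla\Phi_q(v)=F_q(v+y_q(v))$ shows that, for $x=v+y_q(v)$, the operator $T^V$ is the Hessian of $\Phi_q$ at $v$. It has the same nullity as $T$. At $v=0$ it is $L_p^V=S^V\oplus D_p^V$, which does not depend on $t$. Here $S^V$ is invertible because $S$ is. So $\Phi_q$ is allowable.

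Along any path of such operators $T$, deform $U$ linearly to the identity. This changes no nullity, so it does not change the spectral flow. The invertible block $T_{22}$ contributes nothing. Thus the spectral flow of $T$ is that of $T^V$, which is the decrease in the number of negative eigenvalues of $T^V$. Applied to the path $F_q'(sx)$, $0\le s\le1$, this gives part 1. Applied to the spinor summand of $L_p$ along a segment in $N$, it gives part 2.

For part 3, when $b=0$ and $u=0$ the function ${\cal F}$ is invariant under $(a,h,\psi)\mapsto(-a,-h,J\psi)$, where $J$ is the quaternionic structure of $W$. This map commutes with $L$, so it preserves $V$ and $B$. By uniqueness it commutes with $y_{p_0,t}$, and so it preserves $\Phi_{p_0,t}$. \qed

\section{Existence of admissible perturbations}

\noindent{\bf The Proof of Proposition 1.2:}

Here $u=0$, so the zeros of $F$ are smooth by elliptic regularity. Adding a small constant to $f$ makes $D_p$ invertible, and it stays invertible under small changes of $b$. Let these changes $b'$ range over a separable Banach space of smooth forms which is dense in $L^2$.

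On $\{\psi\ne0\}/S^1$, the map $F$ is a Fredholm section of index zero of the bundle with fiber $(0,0,i\psi)^\perp$. By Lemma 2.2, its transverse zeros are exactly the non-degenerate critical points. By the Sard-Smale theorem it suffices to prove transversality when $b$ is allowed to vary.

The derivative of $F$ in the direction $b'$ is $(0,0,b'\psi)$. So a vector $(a',k,\phi)$ in the cokernel at a zero $x$ lies in $\Ker F'(x)$, is orthogonal to $(0,0,i\psi)$, and satisfies $\tau(\psi,\phi)=0$. The equation $F'(x)(a',k,\phi)=0$ now gives $S(a',k)=0$, so $a'=0$ and $k=0$. It then gives $(D_p+a)\phi=0$.

Where $\psi\ne0$ we have $\phi=\rho\psi$ for an imaginary function $\rho$, and the Dirac equation forces $d\rho=0$. Hence, for some imaginary constant $c$, the solution $\phi-c\psi$ of the Dirac equation vanishes on a nonempty open set. By unique continuation \cite{Ar} it vanishes everywhere. Since $\phi$ is orthogonal to $i\psi$, we conclude that $\phi=0$. \qed

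\begin{thebibliography}{MRS}

\bibitem[AZ]{AZ} H. Amann and E. Zehnder, {\it Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa (4) 7 (1980), 539--603.

\bibitem[Ar]{Ar} N. Aronszajn, {\it A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, {\it Spectral asymmetry and Riemannian geometry I, III}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69; 79 (1976), 71--99.

\bibitem[B]{B} M. Bohn, {\it An introduction to Seiberg-Witten theory on closed 3-manifolds}, arXiv:0706.3604.

\bibitem[BG]{BG} J.-P. Bourguignon and P. Gauduchon, {\it Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992), 581--599.

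\bibitem[C]{C} W. Chen, {\it The Seiberg-Witten theory of homology 3-spheres}, arXiv:dg-ga/9703009.

\bibitem[D]{D} E. N. Dancer, {\it A new degree for $S^1$-invariant gradient mappings and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 329--370.

\bibitem[F]{F} M. Furuta, {\it Monopole equation and the $11/8$-conjecture}, Math. Res. Lett. 8 (2001), 279--291.

\bibitem[IMV]{IMV} J. Ize, I. Massab\`o and A. Vignoli, {\it Degree theory for equivariant maps. I}, Trans. Amer. Math. Soc. 315 (1989), 433--510.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, {\it Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[LM]{LM} T. Lidman and C. Manolescu, {\it The equivalence of two Seiberg-Witten Floer homologies}, arXiv:1603.00582.

\bibitem[L1]{L1} Y. Lim, {\it Seiberg-Witten invariants for 3-manifolds in the case $b_1=0$ or $1$}, Pacific J. Math. 195 (2000), 179--204.

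\bibitem[L2]{L2} Y. Lim, {\it The equivalence of Seiberg-Witten and Casson invariants for homology 3-spheres}, Math. Res. Lett. 6 (1999), 631--643.

\bibitem[M1]{M1} C. Manolescu, {\it Seiberg-Witten-Floer stable homotopy type of three-manifolds with $b_1=0$}, arXiv:math/0104024.

\bibitem[M2]{M2} C. Manolescu, {\it Pin(2)-equivariant Seiberg-Witten Floer homology and the Triangulation Conjecture}, arXiv:1303.2354.

\bibitem[MW]{MW} M. Marcolli and B.-L. Wang, {\it Equivariant Seiberg-Witten Floer homology}, arXiv:dg-ga/9606003.

\bibitem[MRS]{MRS} T. Mrowka, D. Ruberman and N. Saveliev, {\it Seiberg-Witten equations, end-periodic Dirac operators, and a lift of Rohlin's invariant}, arXiv:0905.4319.

\bibitem[RS]{RS} J. Robbin and D. Salamon, {\it The spectral flow and the Maslov index}, Bull. London Math. Soc. 27 (1995), 1--33.

\bibitem[R]{R} S. Rybicki, {\it A degree for $S^1$-equivariant orthogonal maps and its applications to bifurcation theory}, Nonlinear Anal. 23 (1994), 83--102.

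\bibitem[T]{T} C. H. Taubes, {\it Casson's invariant and gauge theory}, J. Differential Geom. 31 (1990), 547--599.

\end{thebibliography}

\end{document}
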